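\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def \O {\mathcal{O}}
\def \Qbar {\overline{\mathbb{Q}}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\disc}{Disc}

\begin{document}
\title{Integral Points and Hyperelliptic Jacobians: a Short Proof of Levin's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levin showed that an algorithm for listing the hyperelliptic curves of genus $g$ whose Jacobians have good reduction outside a given set of places would make Siegel's theorem effective for hyperelliptic curves of genus $g$. We give a short proof of this result. Once a pole of the given function is placed at infinity, the auxiliary curve can be written down at once, and the good reduction of its Jacobian follows from a linear substitution and a count of genera.
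\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field, $S$ a finite set of places of $k$ that includes the archimedean ones, and $\O_{k,S}$ the ring of $S$-integers. For a nonsingular projective curve $C$ over $k$ and a nonconstant function $f\in k(C)$, put
\begin{equation*}
C(f,k,S)=\{P\in C(k)\mid f(P)\in \O_{k,S}\}.
\end{equation*}
The basic finiteness result for these sets goes back to Siegel \cite{Sie}.

\begin{theorem}[Siegel]
If $C$ has positive genus, or if $f$ has at least three distinct poles, then $C(f,k,S)$ is finite.
\end{theorem}

Siegel's proof gives no way of listing the points. Linear forms in logarithms provide one in genus at most one \cite{BC}. They also do so when $C$ is hyperelliptic and the poles of $f$ include a point together with its image under the hyperelliptic involution \cite{Bak}. Further cases are treated in \cite{Bilu} and \cite{CLZ}, but these methods do not cover an arbitrary function on a curve of genus two.

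Levin \cite{Lev} related this problem to the Shafarevich conjecture. For $g\geq 2$, let $\mathcal{H}'(g,k,S)$ be the set of $k$-isomorphism classes of hyperelliptic curves of genus $g$ over $k$ whose Jacobians have good reduction outside $S$. This set is finite by Faltings \cite{Fal}, and von K\"anel \cite{vK} showed how to compute the subset on which the curve itself has good reduction outside $S$. By R\'emond \cite{Rem}, an effective Shafarevich conjecture in general would make the Mordell conjecture effective. Levin's theorem says that, for integral points on a hyperelliptic curve, hyperelliptic Jacobians of the same genus are enough.

\begin{theorem}[Levin]
\label{mt}
Fix $g\geq 2$. Assume that there is an algorithm which, given any $k$ and $S$, lists a Weierstrass equation for each class in $\mathcal{H}'(g,k,S)$. Then there is an algorithm which, given any $k$ and $S$, a hyperelliptic curve $C$ of genus $g$ over $k$, and a nonconstant $f\in k(C)$, lists $C(f,k,S)$.
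\end{theorem}

In \cite{Lev} the condition that $f$ be nonconstant appears in the statement of Siegel's theorem and is left implicit in the main theorem, whose proof begins by choosing a pole of $f$.

Our purpose is to give a short proof of Theorem \ref{mt}, which runs as follows. Write $C$ as $y^2=\prod(x-\alpha_i)$ with a pole of $f$ at infinity. To an integral point $P$ with $x$-coordinate $a/b$ in lowest terms we attach the curve
\begin{equation*}
X_P:\ w^2=b\prod_i(t-z_i),\qquad z_i^2=a-\alpha_ib.
\end{equation*}
At a prime not dividing $b$ the $z_i$ remain distinct. At a prime dividing $b$ they fall into two residue classes, each containing an odd number of them because $P$ is integral. Magnifying the two classes produces two reductions of $X_P$ whose genera add up to $g$, and this forces $\Jac(X_P)$ to have good reduction. Finally, $a/b$ is recovered from five branch points of $X_P$ by linear algebra.

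The only earlier proofs known to us are the two in \cite{Lev}. The first (Sections 2--5 there) combines a Parshin covering, the reduction lemma of Szpiro and Ogus, and an explicit computation of Prym varieties in Dalaljan's tower of curves. The second (Section 6 there) is closer to ours. It brings a binary form into a normal form by several changes of variable, keeping track of its discriminant, and then appeals to a description of the special fiber of the minimal regular model, which is stated without proof. Both conclude with a cross-ratio argument.

Over $\Qbar$ our curve $X_P$ is Levin's, and the splitting of its branch points into two odd classes occurs in his second proof. The use of the square roots $z_i$ and their differences goes back to Siegel \cite{X}. The simplification has three sources. The integral equation above, with its explicit factor $b$, replaces both the Prym construction and the normalization of binary forms. Counting genera makes it unnecessary to determine any special fiber. Interpolation gives at most one value of $a/b$ for each choice of five branch points. Beyond the finiteness theorems for class groups and units, we use only the standard facts on models of curves recalled in Section \ref{red}, and no result of \cite{Lev}.

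\section{The auxiliary curve}
\label{aux}

Fix $C$, $f$, $k$, $S$ as in Theorem \ref{mt}, and a pole $Q$ of $f$. Extending $k$ and enlarging $S$ can only enlarge $C(f,k,S)$, and membership in the original set can be tested point by point. We are therefore free to do both.

Choose the hyperelliptic map $x:C\to\mathbb{P}^1$ so that $Q$ lies above $\infty$ and some Weierstrass point lies above $0$. After extending $k$, we have
\begin{equation*}
C:\ y^2=\prod_{i=1}^n(x-\alpha_i),\qquad \alpha_i\in k \text{ distinct},\quad \alpha_1=0,
\end{equation*}
where $n=2g+1$ if $Q$ is a Weierstrass point and $n=2g+2$ otherwise. In the coordinates $\xi=1/x$ and $\eta=y/x^{g+1}$, the part of $C$ where $x\neq 0$ is the affine curve
\begin{equation}
\label{chart}
\eta^2=\xi^{2g+2-n}\prod_{i=1}^n(1-\alpha_i\xi).
\end{equation}
Changing the sign of $y$ if necessary, we may assume that $Q$ is the point $(\xi,\eta)=(0,\epsilon)$, where $\epsilon=0$ for odd $n$ and $\epsilon=1$ for even $n$. Since $1/f$ is regular at $Q$ and vanishes there, we can write
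\begin{equation*}
f=A/B,\qquad A,B\in k[\xi,\eta],\quad A(Q)=1,\quad B(Q)=0.
\end{equation*}
Now enlarge $S$ so that:
\begin{enumerate}
\item $S$ contains the places above $2$, and $\O_{k,S}$ is a principal ideal domain.
\item The $\alpha_i$ and the coefficients of $A$ and $B$ lie in $\O_{k,S}$.
\item $\alpha_i-\alpha_j\in\O_{k,S}^*$ for all $i\neq j$.
\end{enumerate}
Let $L$ be the field obtained from $k$ by adjoining the square roots of all elements of the finitely generated group $\O_{k,S}^*$, and let $T$ be the set of places of $L$ above $S$. All of these data can be computed.

Throughout this section and the next, $P=(x_P,y_P)$ is a point of $C(f,k,S)$ with $x_P\neq\infty$. We identify a finite place with its normalized valuation. The integrality of $P$ is used only through the following lemma.

\begin{lemma}
\label{sign}
If $v\notin S$ is a place of $k$ with $v(x_P)<0$, then $n$ is even and $\eta(P)\equiv -1\pmod v$.
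\end{lemma}

\begin{proof}
We have $\xi(P)\equiv 0\pmod v$, so \eqref{chart} gives $\eta(P)\equiv\pm\epsilon$. If $\eta(P)\equiv\epsilon$, then $A(P)\equiv 1$ and $B(P)\equiv 0$. This is impossible, because $A(P)=f(P)B(P)$ and $v(f(P))\geq 0$. Hence $\epsilon=1$ and $\eta(P)\equiv -1$.
\end{proof}

\begin{lemma}
\label{roots}
There are coprime $a,b\in\O_{k,S}$ and distinct $z_1,\ldots,z_n\in\O_{L,T}$ such that
\begin{equation*}
x_P=a/b,\qquad z_i^2=a-\alpha_ib,\qquad z_1\cdots z_n=b^{g+1}y_P.
\end{equation*}
\end{lemma}

\begin{proof}
Write $x_P=a/b$ in lowest terms. If $n$ is odd, Lemma \ref{sign} allows us to take $b=1$. For either parity,
\begin{equation*}
\prod_{i=1}^n(a-\alpha_ib)=(b^{g+1}y_P)^2.
\end{equation*}
The factors on the left are distinct. They are also pairwise coprime, since a prime dividing two of them would divide $b$, by (3), and then $a$. So each factor is an $S$-unit times a square, and has a square root $z_i\in\O_{L,T}$. Replacing $z_1$ by $-z_1$ if necessary gives the product the required sign.
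\end{proof}

Fix such elements, and let $X_P$ be the hyperelliptic curve of genus $g$ over $L$ given by
\begin{equation}
\label{XP}
X_P:\ w^2=b\prod_{i=1}^n(t-z_i).
\end{equation}

\section{Good reduction}
\label{red}

\begin{theorem}
\label{good}
The Jacobian of $X_P$ has good reduction outside $T$. That is, $X_P$ represents a class in $\mathcal{H}'(g,L,T)$.
\end{theorem}

Let $v\notin T$ be a place of $L$, with local ring $R\subset L$ and residue field $\kappa$. We recall three standard facts.

\begin{enumerate}
\item[(a)] An integral two-dimensional scheme, proper and flat over $R$, is the image of a regular integral scheme under a proper birational morphism (Lipman \cite{Lip}).
\item[(b)] Let $\mathcal{X}$ be a regular proper flat model over $R$ of a nonsingular projective geometrically connected curve $X$. If the special fiber $\mathcal{X}_\kappa$ has a component of multiplicity one, then $\Pic^0(\mathcal{X}_\kappa)$ is the identity component of the special fiber of the N\'eron model of $\Jac(X)$ (Raynaud; see \cite[\S 9.5, Th.~4]{BLR}). The Jacobian has good reduction if this group is an abelian variety \cite[\S 7.4, Th.~5]{BLR}.
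\item[(c)] For a proper curve $Y$ over $\kappa$, the group $\Pic^0(Y)$ maps onto $\Pic^0$ of the normalization of $Y_{\mathrm{red}}$ \cite[\S 9.2]{BLR}.
\end{enumerate}

The next lemma is a case of the familiar principle that components of total genus $g$ leave no room for a toric or unipotent part. Our application of it could also be read off from the general criterion of Dokchitser, Dokchitser, Maistret and Morgan \cite{DDMM}, which we do not need.

\begin{lemma}
\label{count}
Let $X$ be a curve of genus $g$ over $L$ with two equations
\begin{equation*}
W_j^2=F_j(U_j),\qquad F_j\in R[U],\quad j=1,2.
\end{equation*}
Suppose that $F_j$ reduces modulo $v$ to a separable polynomial of degree $2g_j+1$, where $g_1+g_2=g$, and that the function $U_2-U_1$ on $X$ is a constant in $L\setminus R$. Then $\Jac(X)$ has good reduction at $v$.
\end{lemma}

\begin{proof}
The $j$th equation defines a flat affine $R$-scheme $\mathcal{U}_j$ whose special fiber is a nonsingular geometrically integral curve of genus $g_j$. Choose a projective closure of each $\mathcal{U}_j$, and apply (a) to the closure of $X$ in their product. This gives a regular model $\mathcal{X}$ of $X$ with a proper birational morphism to each of the two closures.

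The local ring of $\mathcal{U}_j$ at the generic point of its special fiber is a discrete valuation ring, so the $j$th morphism is an isomorphism over that point. Thus $\mathcal{X}_\kappa$ has a component $\Gamma_j$ of multiplicity one and geometric genus $g_j$, at whose generic point $U_j$ is regular. We have $\Gamma_1\neq\Gamma_2$, since $U_2-U_1$ has a pole along every component of $\mathcal{X}_\kappa$.

By (b), the group $\Pic^0(\mathcal{X}_\kappa)$ is smooth and connected of dimension $g$. By (c), it maps onto an abelian variety of dimension $g_1+g_2=g$. The kernel is finite, so $\Pic^0(\mathcal{X}_\kappa)$ is itself an abelian variety, and (b) gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{good}]
Let $v\notin T$. If $v(b)=0$, then
\begin{equation*}
(z_i-z_j)(z_i+z_j)=(\alpha_j-\alpha_i)b
\end{equation*}
is a unit at $v$ for $i\neq j$. The $z_i$ are therefore distinct modulo $v$, so $X_P$ and its Jacobian have good reduction.

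Now let $v(b)>0$. Then $z_1^2=a$ is a unit at $v$, and $z_i\equiv\pm z_1\pmod v$ for every $i$. By Lemmas \ref{sign} and \ref{roots}, $n=2g+2$ and
\begin{equation*}
z_1\cdots z_n=a^{g+1}\eta(P)\equiv -z_1^n\pmod v.
\end{equation*}
So an odd number of the $z_i$ are congruent to $-z_1$. As $n$ is even, an odd number are congruent to $z_1$ as well.

Let $s$ be either $z_1$ or $-z_1$, and let $I=\{i\mid z_i\equiv s \pmod v\}$. For $i\in I$, the element $s+z_i\equiv 2s$ is a unit and $s-z_i=\alpha_ib/(s+z_i)$. Hence the substitution
\begin{equation*}
t=s+bU,\qquad w=b^{(|I|+1)/2}\,W
\end{equation*}
turns \eqref{XP} into
\begin{equation*}
W^2=\prod_{i\in I}\left(U+\frac{\alpha_i}{s+z_i}\right)\prod_{i\notin I}(s-z_i+bU).
\end{equation*}
The right-hand side lies in $R[U]$ and reduces to
\begin{equation*}
(2s)^{n-|I|}\prod_{i\in I}\left(U+\frac{\alpha_i}{2s}\right),
\end{equation*}
which is separable of odd degree $|I|$. The two choices of $s$ give degrees adding up to $2g+2$, and coordinates $U$ differing by the constant $2z_1/b\notin R$. Lemma \ref{count} applies.
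\end{proof}

\section{Main Theorem}

It remains to recover $P$ from the isomorphism class of $X_P$. The point is that $t\mapsto (a-t^2)/b$ sends $z_i$ to $\alpha_i$ and has $x_P$ as its only finite branch value, and that a map of degree two is determined by its values at five points.

\begin{proof}[Proof of Theorem \ref{mt}]
Make the reductions of Section \ref{aux}, and use the hypothesis to list $\mathcal{H}'(g,L,T)$. Note that $n\geq 5$. For each curve in the list, and each ordered five-tuple $\gamma_1,\ldots,\gamma_5$ of its distinct branch points (written as nonzero vectors in $\Qbar^2$), find binary quadratic forms $G$ and $H$, not both zero, with
\begin{equation}
\label{lin}
G(\gamma_i)=\alpha_iH(\gamma_i),\qquad i=1,\ldots,5.
\end{equation}
Such forms exist, as \eqref{lin} consists of five homogeneous linear equations in six unknowns. If $\disc(G-\lambda H)$ has degree one as a polynomial in $\lambda$, record its root. This produces a finite set $\Lambda\subset\Qbar$.

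We claim that $x_P\in\Lambda$ for every $P\in C(f,k,S)$ with $x_P\neq\infty$. By Theorem \ref{good}, $X_P$ is isomorphic to a curve in the list. An isomorphism of hyperelliptic curves of genus at least two induces a projective transformation matching their branch points. So for one of our five-tuples there is a matrix $M\in\GL_2(\Qbar)$ with $M\gamma_i$ proportional to $(z_i,1)$ for $i=1,\ldots,5$. The coprime forms
\begin{equation*}
G_0=(aZ^2-Y^2)\circ M,\qquad H_0=(bZ^2)\circ M
\end{equation*}
in the variables $(Y,Z)$ then satisfy \eqref{lin}. If $(G,H)$ is the solution chosen for this five-tuple, the quartic form $GH_0-G_0H$ vanishes at five distinct points of $\mathbb{P}^1$, and so is zero. By coprimality, $(G,H)=c\,(G_0,H_0)$ for some constant $c\neq 0$. Therefore
\begin{equation*}
\disc(G-\lambda H)=4c^2(\det M)^2(a-\lambda b),
\end{equation*}
and the root recorded is $a/b=x_P$. This proves the claim.

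Testing the finitely many points of $C$ with $x$-coordinate in $\Lambda\cup\{\infty\}$ now yields $C(f,k,S)$.
\end{proof}

\end{document}
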